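# Quantifier alternation in the embeddability ordering of finite digraphs and relational structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunos characterized the first-order definable relations of the embeddability ordering of finite digraphs. We determine the relations definable with each number of quantifier alternations. For every $n\ge2$, a relation is $\Sigma_n$-definable if and only if it is transposition invariant and lies in level $\Sigma^0_n$ of the arithmetical hierarchy. One constant removes the invariance condition. The statement fails for $n=1$, although the existential theory with constants is undecidable. We prove the corresponding results for every finite relational signature that is not purely unary, and we determine the automorphism group of the ordering in each case.

## 1. Introduction

For a finite relational signature $\tau$, let $\mathcal D_\tau$ be the set of isomorphism types of finite nonempty $\tau$-structures. Write $G\le H$ if there is an *embedding* $G\to H$, meaning an injective homomorphism. For one binary symbol this is the embeddability ordering $\mathcal D$ of finite digraphs, with loops allowed. Let $A$ be the digraph on $\{1,2,3\}$ with arcs $(1,3),(2,3)$.

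### Known results

Following Ježek and McKenzie [4], Kunos [5] proved that each set $\{G,G^T\}$ is definable in $(\mathcal D;\le)$, where $G^T$ is the transpose of $G$. He also proved that transposition is the only nontrivial automorphism.

The strongest earlier result on $\mathcal D$ that I know is [6, Theorem 5]. It says that a relation is definable in $(\mathcal D;\le,A)$ if and only if the corresponding isomorphism-invariant relation is definable in $\mathcal{CD}'$, the category of finite digraphs with four constants. In particular, every second-order property of digraphs is definable. Kunos [7] later transferred this expressive power to the induced substructure ordering with finitely many constants.

For simple graphs, Thinniyam [9] showed that every arithmetical relation is definable in the subgraph order. Building on Wires [10], he showed the same for the induced subgraph order with one constant.

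These theorems do not determine what a given quantifier prefix can define. Such a description is known for words. Halfon, Schnoebelen and Zetzsche [3] proved that the existential theory of the subword order with constants is undecidable. Baumann, Ganardi, Thinniyam and Zetzsche [1] proved that, with constants and at least three letters, its $\Sigma_n$-definable relations are exactly the $\Sigma^0_n$ relations.

### New results

Throughout, all arities in $\tau$ are positive, and the largest is $r\ge2$.

A *colour of arity $k$* is a symbol of $\tau$ together with a partition of its argument places into $k$ classes. A tuple in a relation is determined by its colour $c$, which records the symbol and the equalities among the entries, and by the list of its distinct entries. We therefore regard a structure as a vertex set with a set of *edges* $c(v_1,\dots,v_k)$, where the $v_i$ are distinct. Embeddings are the injections preserving edges.

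Let $m_k$ be the number of colours of arity $k$. The group
$$\Gamma_\tau=\prod_{k=1}^r \operatorname{Sym}(k)\wr\operatorname{Sym}(m_k)$$
acts on $(\mathcal D_\tau;\le)$ by permuting colours of equal arity and permuting the coordinates of each colour.

A $\Sigma_n$ formula is a prenex formula with at most $n$ alternating quantifier blocks, the first existential (blocks may be empty). A relation on $\mathcal D_\tau$ is $\Sigma^0_n$ if the corresponding relation on the usual codes of finite structures is $\Sigma^0_n$.

**Theorem A.** *Let $n\ge2$ and let $R$ be a relation on $\mathcal D_\tau$.*

1. *$R$ is $\Sigma_n$-definable in $(\mathcal D_\tau;\le)$ with constants if and only if $R$ is $\Sigma^0_n$.*
2. *Let $\bar a$ be a possibly empty tuple. Then $R$ is $\Sigma_n$-definable in $(\mathcal D_\tau;\le,\bar a)$ if and only if $R$ is $\Sigma^0_n$ and invariant under the stabilizer of $\bar a$ in $\Gamma_\tau$.*

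*Both statements fail for $n=1$.*

**Theorem B.** *The action of $\Gamma_\tau$ is faithful and gives all automorphisms of $(\mathcal D_\tau;\le)$.*

**Theorem C.** *Some existential formula with constants defines a $\Sigma^0_1$-complete subset of $\mathcal D_\tau$. In particular, the existential theory with constants is undecidable.*

For digraphs, Theorem A reads as follows.

**Corollary D.** *For $n\ge2$, the $\Sigma_n$-definable relations of $(\mathcal D;\le,A)$ are exactly the $\Sigma^0_n$ relations. Those of $(\mathcal D;\le)$ are exactly the transposition-invariant $\Sigma^0_n$ relations.*

Since $\mathcal{CD}'$ is a computable structure, this contains the hard direction of Kunos's theorem. It shows moreover that, from $\Sigma_2$ on, translating from $\mathcal{CD}'$ to the poset costs no quantifier alternation. Every decidable property of digraphs, and so every second-order property, has both an $\exists^*\forall^*$ and a $\forall^*\exists^*$ definition in $(\mathcal D;\le,A)$.

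The proofs use two external results. One is the Davis–Putnam–Robinson–Matiyasevich (DPRM) theorem that every recursively enumerable (r.e.) relation on $\mathbb N$ is Diophantine [8]. The other is Kunos's theorem that $\operatorname{Aut}(\mathcal D;\le)$ consists of the identity and transposition [5].

Several ideas are borrowed. Marking vertices by large gadgets comes from [4,5,6], and Lemma 2(a),(c) adapts definitions from [6]. The use of DPRM follows [3], and the form of Theorem A follows [1]. Drawing computations on a torus is standard; compare [2].

## 2. Conventions

We adjoin the empty structure as a least element. This does not affect the theorems: each quantifier splits into the empty and nonempty cases, without changing the prefix class.

Fix a colour of arity 1, called *loop*, and one of arity 2, called *arc*. A *digraph* is a structure using only these colours. A structure is *plain* if at most one of its edges is neither a loop nor an arc.

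Connectivity refers to the underlying hypergraph. A vertex is *isolated* if it lies in no edge, not even a loop. We say that *loops are detached* if no looped vertex lies in another edge. Copies and substructures need not be induced.

We use the following notation.

- $G+H$ and $kG$ denote disjoint unions.
- $|G|$ is the number of vertices, and $\ell(G)$ is the number of loops.
- $E_n$ is edgeless with $n$ vertices, and $L$ is a single looped vertex.
- $P_n$, $O_n$ and $F_n$ are the directed path, the directed cycle, and the digraph with all arcs and loops, each on $n$ vertices.
- $M(G)$ is obtained by deleting the loops.
- $G^-$ is obtained by deleting the looped vertices and all edges containing them.
- $G^\circ$ is obtained by deleting the isolated vertices.

The poset is graded by the number of vertices plus the number of edges. We call this the *height*. Each level is finite. Disjoint union is cancellative, by uniqueness of the decomposition into components.

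A *pattern* is an existential formula about the vertices of a structure in which edge atoms occur only positively. Equalities may be negated.

**Lemma 1.** *For each pattern sentence $\psi$ there are structures $C_1,\dots,C_s$ such that $X\models\psi$ if and only if $C_i\le X$ for some $i$. Thus $\psi$ and $\neg\psi$ are quantifier-free conditions in the poset with constants. If each disjunct in the disjunctive normal form of $\psi$ has at most one edge atom other than loops and arcs, the $C_i$ are plain.*

*Proof.* Split each disjunct according to the equalities among its variables. Each consistent case asserts that one fixed structure embeds. ∎

For example, each of the following conditions is quantifier-free with plain constants: being edgeless, being loop-free, being a digraph, having only loops as edges, and having detached loops. So is being a digraph whose components each embed in one of finitely many fixed digraphs. For the last condition, if the fixed digraphs have at most $j$ vertices, forbid the unwanted connected digraphs with at most $j+1$ vertices.

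## 3. Recursively enumerable relations are $\Sigma_2$-definable

In this section, **definable** means definable by a $\Sigma_2$ formula with plain constants. A partial function is definable if its graph is. The number $n$ is represented by $E_n$.

Definable relations are closed under $\wedge$, $\vee$ and $\exists$. Being a greatest, least or maximal solution of a quantifier-free condition is a universal condition. Values of definable functions may serve as parameters in such conditions, since they can be quantified existentially at the front.

### 3.1 Arithmetic

**Lemma 2.** *The following are definable:*

- (a) *the functions $n+1$, $|G|$, $nL$, $\ell(G)$ and $M(G)$;*
- (b) *the partial function $(G+E_j,|G|)\mapsto G$;*
- (c) *addition;*
- (d) *the function $G^-$;*
- (e) *for fixed $j\ge2$, the set of digraphs all of whose components have at least $j$ vertices;*
- (f) *the function $k\mapsto kH$, for a fixed connected digraph $H$ with $|H|\ge2$;*
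- (g) *multiplication.*

*Consequently every r.e. relation on $\mathbb N$ is definable.*

*Proof.* (a) $E_{n+1}$ is the least edgeless structure strictly above $E_n$, and $E_{|G|}$ is the greatest edgeless structure below $G$. The condition $|Z|=n$ is quantifier-free in $Z,E_n,E_{n+1}$. The structure $nL$ is the greatest one with $n$ vertices and only loops. We have $\ell(G)=n$ exactly when $nL\le G$ and $(n+1)L\not\le G$. Finally, $M(G)$ is the greatest loop-free structure below $G$.

(b) $H$ has the form $G+E_j$ exactly when $H$ is the least upper bound of $G$ and $E_{|H|}$.

(c) The least structure with detached loops above both $M(F_{b+2})$ and $aL$ is their disjoint union, which has $a+b+2$ vertices. Here $F_{b+2}$ is the greatest digraph with $b+2$ vertices.

(d) The greatest $Z$ with detached loops and $\ell(G)L\le Z\le G$ is $G^-+\ell(G)L$. Indeed, an embedding of any such $Z$ maps its looped vertices onto those of $G$. Now apply (b) to $M(Z)$ and $|G|-\ell(G)$.

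(e) A digraph $X$ has a component with fewer than $j$ vertices exactly when there is a digraph $Z\ge M(X)$ such that

- $|Z|=|X|$ and $L\le Z$, and
- $Z$ contains no connected $j$-vertex digraph with a loop.

For the forward direction, add one loop to a small component of $M(X)$. Conversely, the component of a loop of $Z$ has fewer than $j$ vertices and contains a component of $M(X)$. The nonexistence of $Z$ is a universal condition with definable parameters.

(f) Require $X$ to be maximal among the digraphs with $k|H|$ vertices whose components embed in $H$. Require also, by (e), that all components of $X$ have at least $|H|$ vertices. The digraph $kH$ meets both requirements. Any solution has $k$ components, so it lies below $kH$, and equals $kH$ by maximality.

(g) Let $S_b$ be the star with $b$ arcs directed away from its centre. Disjoint unions of such stars, or *star forests*, are the digraphs omitting $L,O_2,P_3,A$. The star $S_b$ is the greatest star forest with $b+1$ vertices that omits $2P_2$, so $b\mapsto S_b$ is definable.

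For $a,b\ge1$, let $\mathcal F$ consist of the star forests omitting $(a+1)P_2$ and $S_{b+1}$. These are the $Z$ with $Z^\circ\le aS_b$. We claim that $aS_b$ is the unique $X\in\mathcal F$ without isolated vertices such that the members of $\mathcal F$ above $X$ form a chain.

The members above $aS_b$ are the structures $aS_b+E_j$, which do form a chain. Any other $X\in\mathcal F$ without isolated vertices has fewer than $ab$ arcs. Then $aS_b$ and $X+E_{a(b+1)+1}$ are incomparable members above $X$. This proves the claim. The chain condition is universal, so $|aS_b|=ab+a$ is definable, and hence so is $ab$.

The last assertion follows from DPRM. ∎

### 3.2 Decoding loop-free structures from numbers

We first describe a decoding procedure by universal axioms about unary functions.

Number the colours other than loop by $r+1,\dots,b-1$; this fixes $b$. Take unary function symbols $s,h,e,d_1,\dots,d_r,g,p,q$ and constants $0,\top$. We treat the constants as unary functions, with axioms saying that they are constant. Write $\underline i=s^i(0)$. Let $\mathrm{Pre}(x)$ mean $p(x)=0$, and let $\mathrm{Big}(x)$ mean $q(x)=0$.

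Let $\theta$ be the universal sentence expressing the following.

1. $s$ is injective and $s(\top)=0$. The elements $\underline0,\dots,\underline{b-1}$ are distinct, and $e(x)$ is always one of them.
2. $h(0)=e(0)=0$. Let $x\ne\top$. If $e(x)\ne\underline{b-1}$, then $h(sx)=hx$ and $e(sx)=s(ex)$. Otherwise $h(sx)=s(hx)\ne0$ and $e(sx)=0$.
3. If $e(x)=\underline j$ with $1\le j\le r$, then $d_j(x)=s(d_j(hx))$, and $d_i(x)=d_i(hx)$ for $i\ne j$. For all other values of $e(x)$, every $d_i(x)$ is $0$.
4. $\mathrm{Pre}(\top)$ holds, and $\mathrm{Pre}(x)$ implies $\mathrm{Pre}(hx)$. If $\mathrm{Pre}(x)$ and $x\ne\top$, then $\mathrm{Pre}(gx)$, $gx\ne x$ and $h(gx)=x$.
5. $\mathrm{Big}(0)$ holds exactly when $d_1(\top)=0$. For $x\ne\top$, $\mathrm{Big}(sx)$ holds exactly when $\mathrm{Big}(x)$ holds or $sx=d_1(\top)$.

**Lemma 3.** *For $N\ge b$, the sentence $\theta$ has a model with $N+1$ elements. Every such model can be identified with $\{0,\dots,N\}$ so that:*

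- *$\top=N$, and $s$ is the successor modulo $N+1$;*
- *$h(x)=\lfloor x/b\rfloor$ and $e(x)=x\bmod b$;*
- *$d_j(x)$ counts the digit $j$ in the longest suffix of the base-$b$ expansion of $x$ that uses only the digits $1,\dots,r$;*
- *$\mathrm{Pre}=\{h^i(N):i\ge0\}$ and $\mathrm{Big}=\{x:x\ge d_1(N)\}$.*

*Proof.* These interpretations give a model, with $g$ sending each proper prefix of the expansion of $N$ to the next longer prefix. Note that $d_j(x)\le x$, so the counters never wrap around.

In any finite model, $s$ is a permutation. Suppose that some cycle of $s$ avoids $0$, and take a shortest one, of length $t$. It also avoids $\top$. By axiom 2, $b$ divides $t$. As $x$ goes once around the cycle, $h(x)$ makes $t/b$ successor steps, never lands on $0$, and returns to its starting value. This gives a shorter cycle avoiding $0$, a contradiction.

So $s$ is a single cycle, which gives the identification. Induction on $x$ determines $h,e,d_j$ and $\mathrm{Big}$. Every $h^i(N)$ lies in $\mathrm{Pre}$. If $x\in\mathrm{Pre}$ and $x\neq N$, then $gx>x$ and $h(gx)=x$. Downward induction now shows that $\mathrm{Pre}$ has no other elements. ∎

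In such a model, call a potential non-loop edge $c(a_1,\dots,a_k)$ *banned* if
$$\bigvee_{i\le k}\mathrm{Big}(a_i)\ \vee\ \exists x\Big(\mathrm{Pre}(x)\wedge e(x)=\underline c\wedge\bigwedge_{i\le k}d_i(hx)=a_i\Big).$$
Let $G_N$ be the loop-free structure on $\{a:a<d_1(N)\}$ whose edges are the unbanned ones. It is computable from $N$.

Every loop-free structure $G$ on $\{0,\dots,n-1\}$ occurs as some $G_N$. To see this, write the base-$b$ expansion of $N$ as follows. Begin with the digits $1,0$. For each non-loop edge $c(a_1,\dots,a_k)$ missing from $G$, append the string $1^{a_1}2^{a_2}\cdots k^{a_k}c$, where exponents denote repetition. End with $1^n$.

**Lemma 4.** *The function $N\mapsto G_N$ is definable. Hence every computable function from $\mathbb N$ to loop-free structures is definable.*

*Proof.* List the function symbols of $\theta$ as $f_1,\dots,f_w$. Let $B$ be the digraph on $v,u_0,\dots,u_w$ with arcs in both directions between consecutive vertices of this list, and loops on all the $u_i$.

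A *configuration* consists of disjoint copies $B^a$ of $B$, called *blocks*, and some additional edges on their vertices. We name two kinds of additional edge.

- A *pointer* is an arc $u_i^a\to v^{a'}$ with $i\ge1$. Here $a=a'$ is allowed.
- A *data edge* is a non-loop edge with all entries among the vertices $v^a$.

A configuration is *legal* if every additional edge is a pointer or a data edge, and no two pointers have the same tail. A legal configuration determines a partial algebra on its blocks: $f_i(a)=a'$ when $u_i^a\to v^{a'}$.

*Every embedding of $B$ in a legal configuration is the canonical map onto a block.* The only arcs between looped vertices are those of the blocks. So $u_0,\dots,u_w$ map onto the looped path of one block, forwards or backwards. The vertex $u_w^a$ receives no arc from outside that path, and $u_0^a$ receives one only from $v^a$. This forces the canonical map.

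It follows that no illegal configuration embeds in a legal one. Every illegal configuration contains an illegal one with at most $r+1$ blocks whose additional edges are either one disallowed edge or two pointers. There are finitely many of these, and they are plain. Thus $X$ is a legal configuration with $k$ blocks exactly when $kB\le X$, $|X|=k|B|$, and $X$ omits this finite list. This condition is quantifier-free with definable parameters.

In a legal configuration, the vertices $v^a$ and the relations $f_i(a)=a'$ between them are described by patterns using only loops and arcs. So the presence of a data edge is a pattern. If the algebra is total, then "$\theta$ fails" and "some data edge is banned" are patterns as well: introduce a variable for the value of each subterm. In all three cases Lemma 1 gives plain constants.

Given $N\ge b$, choose $X_0$ maximal among the legal configurations with $N+1$ blocks and no data edges. Maximality says exactly that its algebra is total. Require in addition that this algebra satisfy $\theta$. Such an $X_0$ exists by Lemma 3.

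Let $X$ be the greatest legal configuration above $X_0$ with $N+1$ blocks and no banned data edge. Every candidate has the same algebra as $X_0$, so $X$ exists and consists of $X_0$ with all unbanned data edges added. Whichever $X_0$ was chosen,
$$X^-=G_N+E_{N+1-d_1(N)}.$$
The number $d_1(N)$ is computable from $N$. Lemma 2 therefore defines $G_N$.

For the last assertion, compute from the argument a number $N$ such that $G_N$ is the required value, and use Lemma 2 again. ∎

### 3.3 Restoring the loops

**Lemma 5.** *Suppose that $M(G)=M(H)$, $G^-=H^-$, and $G\le H+O$ for some loop-free $O$. Then $G=H$.*

*Proof.* Write $G=G'+G''$, where $G'$ is the union of the components containing a loop. Write $H=H'+H''$ likewise. The given embedding restricts to an embedding $\iota:G'\to H'$. It is onto on loops, since
$$\ell(G)=|M(G)|-|G^-|=\ell(H).$$

Let $\kappa(Z)$ be the number of nonempty connected substructures of $Z$, counted as pairs of a vertex subset and an edge subset. Then $\kappa(M(G))-\kappa(G^-)$ counts the connected substructures of $M(G')$ that contain a vertex looped in $G$. The corresponding number for $H$ is the same.

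The map $\iota$ sends the first family injectively into the second, and hence onto it. Every component of $M(H')$ belongs to the second family. So $\iota$ is onto on vertices and edges, and $G'=H'$. Cancelling $M(G')$ in $M(G)=M(H)$ gives $G''=H''$. ∎

**Proposition 6.** *Let $t\mapsto H_t$ be a computable enumeration of all structures. This function is definable. Hence every r.e. relation on $\mathcal D_\tau$ is definable.*

*Proof.* Put $H=H_t$ and $O=O_{|H|+2}$. Form $X$ from $H+O$ by adding arcs from one vertex of $O$ to every unlooped vertex of $H$. Let $O'$ be $O$ with one loop added. Let $O''$ be $O$ with an arc to a new looped vertex.

By Lemmas 2 and 4, the following are definable functions of $t$:
$$O,\quad M(O''),\quad M(X),\quad M(H)+O,\quad M(H),\quad H^-,\quad \ell(H).$$
We recover $H$ from them in four steps.

First, $O'$ is the unique $Z$ with $M(Z)=O$ and $\ell(Z)=1$. Likewise, $O''$ is the unique $Z$ with $M(Z)=M(O'')$, $\ell(Z)=1$ and $O'\not\le Z$.

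Second, $X$ is the unique $Z$ with $M(Z)=M(X)$ and $\ell(Z)=\ell(H)$ that omits $O'$ and $O''$. It is a solution because $O$ is its only directed cycle of length $|H|+2$. In any solution the loops avoid $O$ and its out-neighbours, which leaves exactly $\ell(H)$ places for them.

Third, $H+O$ is the unique $Z\le X$ with $M(Z)=M(H)+O$ and $\ell(Z)=\ell(H)$. An embedding of such a $Z$ in $X$ maps the cycle onto $O$, so it uses none of the arcs from $O$ to $H$. Hence $Z\le H+O$, and the heights are equal.

Fourth, by Lemma 5, $H$ is the unique $Z\le H+O$ with $M(Z)=M(H)$ and $Z^-=H^-$.

Finally, if $R$ is r.e., then $\{\bar t:(H_{t_1},\dots,H_{t_k})\in R\}$ is r.e. and so definable by Lemma 2. Quantifying $\bar t$ existentially defines $R$. ∎

## 4. An existential formula for the halting problem

To reach all $\Sigma^0_2$ relations, a single universal block must be able to express non-halting. So we now work with existential formulas, where maximality is unavailable. Lemma 1 still lets us forbid configurations. The main task is to force one to be *present* at every looped vertex.

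In this section all variables range over digraphs, which is a quantifier-free restriction. **Existential** means existentially definable with constants.

### 4.1 Covering the loops by paths

For $m\ge2$, let $P_m^1$ be $P_m$ with a loop at its first vertex, and let $P_m^2$ be $P_m$ with loops at both ends.

**Lemma 7.** *For each $m\ge2$, the following property $\mathrm{Cov}_m(X)$ is existential: some nonempty family of disjoint copies of $P_m^2$ in $X$ covers all looped vertices of $X$.*

*Proof.* Let $\nu_m(X)=\max\{a:aP_m\le X\}$. An *$m$-test* is a digraph each of whose components is $L$ or a path $P_i$ with $i\le m$. Being an $m$-test is quantifier-free. Define
$$\mathrm{No}_m(T,X):\quad T\text{ is an }m\text{-test and }\ \nu_m(T)P_m+\ell(T)L\not\le X.$$
Thus $\mathrm{No}_m$ ignores the short paths of $T$. We show by induction that all these relations are existential.

*Step 1: the base case.* The relation $T^\circ\not\le X$ is equivalent to
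$$\exists X',E\ \big(E\text{ is edgeless}\ \wedge\ X\le X'\ \wedge\ E\le X'\ \wedge\ E\not\le T\ \wedge\ T\not\le X'\big).$$
The formula forces $|T|<|X'|$, so an embedding of $T^\circ$ in $X$ would extend to an embedding of $T$ in $X'$. Conversely, take $E=E_{|T|+1}$ and $X'=X+E$.

Hence $\mathrm{No}_2$ is existential. So is $\ell(X)<\ell(Y)$, which says that some $T\le Y$ having only loops satisfies $T^\circ\not\le X$.

*Step 2: consequences of $\mathrm{No}_m$ being existential.* The relation $\nu_m(X)<\nu_m(Y)$ is then existential. It says that some loop-free $T\le Y$ satisfies $\mathrm{No}_m(T,X)$. For $t\in\{1,2\}$, the following are existential too:
$$\alpha_m(X,Y):\quad \ell(Y)\ge1\ \text{ and }\ P_m+(\ell(Y)-1)L\not\le X,$$
$$\beta_{m,t}(W):\quad \nu_m(W)\ge1\ \text{ and }\ (\nu_m(W)-1)P_m+(t+1)L\not\le W.$$
For $\alpha_m$, ask for $T$ with $\mathrm{No}_m(T,X)$, $\nu_m(T)=1$ and $\ell(T)<\ell(Y)$. For $\beta_{m,t}$, ask for $T$ with $\mathrm{No}_m(T,W)$, $\ell(T)=t+1$ and $\nu_m(T)<\nu_m(W)$. Equalities with fixed numbers are quantifier-free.

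Let $\mathcal W_m^t$ be the class of digraphs $W$ such that

- $P_m^t\le W$,
- every component of $W$ embeds in $P_m^t$, and
- every loop lies in a component with $m$ vertices.

Given the first two conditions, the third is equivalent to $\beta_{m,t}(W)$. If the third holds, then $\nu_m(W)-1$ copies of $P_m$ fill all but one of the $m$-vertex components, leaving at most $t$ loops. If it fails, take a loop in a smaller component and the $t$ loops of one component $P_m^t$. The other $m$-vertex components supply the required paths. Thus $\mathcal W_m^t$ is existential.

*Step 3: bounding the size of a test.* Put
$$\gamma(T,W):\quad\exists Z\ \big(T\le Z\ \wedge\ P_2\le Z\ \wedge\ \alpha_2(Z,Z)\ \wedge\ \alpha_2(Z,W)\big).$$
This is existential by Steps 1 and 2. The condition $\alpha_2(Z,Z)$ forces both ends of every arc to be looped, so $|Z^\circ|=\ell(Z)$. Since $Z$ has an arc, $\alpha_2(Z,W)$ gives $\ell(Z)-2<\ell(W)-1$. Therefore $\gamma(T,W)$ implies $|T^\circ|\le\ell(W)$.

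Conversely, if $\ell(W)\ge\max(2,|T^\circ|)$, then $Z=F_{\ell(W)}+E_{|T|}$ witnesses $\gamma(T,W)$.

*Step 4: the induction.* Suppose $\mathrm{No}_m$ is existential, and let $T$ be an $(m+1)$-test. We claim that $\mathrm{No}_{m+1}(T,X)$ is equivalent to the existential condition
$$\exists X',W\ \big(X\le X'\ \wedge\ T^\circ\not\le X'\ \wedge\ W\in\mathcal W_m^1\ \wedge\ \gamma(T,W)\ \wedge\ \nu_m(W)<\nu_m(X')\big).$$

Any witnesses satisfy
$$|T^\circ|\le\ell(W)\le\nu_m(W)<\nu_m(X').$$
Suppose the union of the components $L$ and $P_{m+1}$ of $T$ embedded in $X$, and hence in $X'$. We could then place the remaining components of $T^\circ$ one at a time. At every stage, one of the $\nu_m(X')$ disjoint copies of $P_m$ is still untouched. This contradicts $T^\circ\not\le X'$.

Conversely, suppose $\mathrm{No}_{m+1}(T,X)$ holds. Take $k=|T^\circ|+2$, $W=kP_m^1$ and $X'=X+(k+1)P_m$. Neither $L$ nor $P_{m+1}$ embeds in an added component, so $T^\circ\not\le X'$. The other conditions are clear. This completes the induction.

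*Step 5: the covering property.* We claim that $\mathrm{Cov}_m(X)$ is equivalent to
$$\exists W,Z\ \big(W\le X\ \wedge\ W\in\mathcal W_m^2\ \wedge\ \alpha_m(W,W)\ \wedge\ P_3\le Z\ \wedge\ \ell(X)<\ell(Z)\ \wedge\ \alpha_3(Z,W)\big).$$

For $W\in\mathcal W_m^2$, the condition $\alpha_m(W,W)$ says that every $m$-vertex component has two loops. So every loop of $W$ lies in a component $P_m^2$. The conditions on $Z$ give $\ell(Z)-3<\ell(W)-1$, and hence $\ell(X)\le\ell(W)$. A copy of $W$ therefore covers all looped vertices of $X$.

Conversely, let $W$ be the disjoint union of the covering paths, and take $Z=F_{\ell(W)+1}$. ∎

### 4.2 Proof of Theorem C

Fix a $\Sigma^0_1$-complete set $K\subseteq\mathbb N$. Choose a deterministic Turing machine with one right-infinite tape that halts on input $n$ exactly when $n\in K$. It starts in a non-halting state $q_0$ on the first cell of $\square1^n\square\square\cdots$. We may assume that it never moves left of that cell and never re-enters $q_0$.

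Let $\Lambda$ consist of the tape symbols, the pairs (state, symbol), called *heads*, and a wall symbol $\#$. Let $\delta:\Lambda^3\to\Lambda$ be the usual rule computing the next content of a cell from that cell and its two neighbours. A wall stays a wall, and acts on its neighbours like an unscanned cell.

A *tableau* is a finite set $V$ with commuting permutations $s,t$, a labelling $\lambda:V\to\Lambda$, and subsets $\mathrm{Init}$ and $\mathrm{Run}$, satisfying the following for every $x$.

- **(T1)** If $x\in\mathrm{Init}$, then $\lambda(x)=\square$, and either $sx\in\mathrm{Init}$ or $\lambda(sx)=\#$.
- **(T2)** If $\lambda(x)$ is a head, then $\lambda(sx)\ne\#$. If its state is non-halting, then also $x\in\mathrm{Run}$.
- **(T3)** If $x\in\mathrm{Run}$, then $sx\in\mathrm{Run}$ and $\lambda(tsx)=\delta(\lambda(x),\lambda(sx),\lambda(s^2x))$.

An *$n$-seed* is a sequence of distinct points $x_0,\dots,x_{n+2}$ with $sx_i=x_{i+1}$ for $i\le n+1$, such that $x_0,\dots,x_{n+1}$ have the labels $\#,(q_0,\square),1,\dots,1$ and $x_{n+2}\in\mathrm{Init}$.

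**Lemma 8.** *Some tableau has an $n$-seed if and only if $n\in K$.*

*Proof.* Suppose the machine halts at time $j_0$. Take $V=\mathbb Z_p\times\mathbb Z_{j_0+1}$ with $p=n+j_0+4$, and let $s,t$ be the two shifts. Label row $j$ with a wall followed by the first $p-1$ cells at time $j$. Let $\mathrm{Run}$ consist of the rows before $j_0$. Let $\mathrm{Init}$ consist of the blanks after the input in row $0$. This is a tableau with an $n$-seed.

Conversely, suppose a tableau has an $n$-seed but the machine never halts. Let $p>0$ be least with $\lambda(s^px_0)=\#$. By (T1), the points $s^ix_0$ with $0<i<p$ carry the first $p-1$ cells of the initial configuration.

We show by induction on $j$ that the points $t^js^ix_0$, for $0\le i\le p$, carry the first $p-1$ cells at time $j$ between two walls, with the head among these cells. By (T2) and (T3), the whole $s$-cycle of the head lies in $\mathrm{Run}$. So the next row is obtained by applying $\delta$. By (T2) the head is not in the last cell, so it stays between the walls.

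Since $t$ has finite order, the state $q_0$ recurs. This is a contradiction. ∎

Represent each of the sets $\lambda^{-1}(a)$, $\mathrm{Init}$ and $\mathrm{Run}$ as the fixed-point set of a further permutation. This is possible after replacing a tableau by two disjoint copies of itself: fix the points of the set, and swap every other point with its twin. Being a tableau is now a universal sentence about a fixed list of permutations $\sigma_1,\dots,\sigma_d$. An $n$-seed is specified by finitely many values of these permutations.

In a digraph $X$, for $0\le i\le d$, write $x\to_i y$ if $x$ and $y$ are the first and last vertices of a copy of $P^2_{i+2}$. Each $\to_i$ is given by a pattern. Consider two conditions.

- **(i)** Each $\to_i$ is a partial injection, and $x\to_i y\to_j z$ never occurs.
- **(ii)** $\mathrm{Cov}_{i+2}(X)$ holds for $0\le i\le d$.

By (ii), each looped vertex lies in the domain or the range of each $\to_i$. By (i), the alternative does not depend on $i$. So all the $\to_i$ are bijections from one set $V$ onto one set $V'$. Define permutations of $V$ by
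$$\sigma_i(x)=z\iff\exists y\,(x\to_i y\ \wedge\ z\to_0y).$$
We add a third condition.

- **(iii)** $(V;\sigma_1,\dots,\sigma_d)$ is a tableau.

The failure of (i) is a pattern. Given (i) and (ii), the failure of (iii) is also a pattern, because $V$ and the graphs of the $\sigma_i$ are given by patterns. By Lemmas 1 and 7, the following formula is existential:
$$\eta(Y):\quad\exists X\ \big(Y\le X\text{ and }X\text{ satisfies (i)–(iii)}\big).$$

Define the *code* of a finite set with partial permutations $\sigma_1,\dots,\sigma_d$ as follows. For each point $x$, take looped vertices $x,x'$ and an arc $x\to x'$. For each specified value $\sigma_i(x)=z$, add a directed path from $x$ to $z'$ with $i$ new unlooped inner vertices. Apart from its loop, each looped vertex is a source or a sink. So the relations $\to_i$ in a code are exactly the intended ones.

Let $Y_n$ be the code of the specification of an $n$-seed. The code of a tableau with an $n$-seed satisfies (i)–(iii) and contains $Y_n$. Conversely, embeddings preserve the $\to_i$. So an embedding of $Y_n$ in a digraph satisfying (i)–(iii) gives an $n$-seed in its tableau. By Lemma 8,
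$$\eta(Y_n)\iff n\in K.\tag{1}$$
Since $n\mapsto Y_n$ is computable and $\eta$ defines an r.e. set, Theorem C follows. ∎

## 5. Proof of Theorem B

Let $\phi$ be an automorphism. It preserves height.

**Normalization.** If $G$ has an edge and more than $r$ vertices, the elements below $G$ do not form a chain: that edge alone is incomparable with $E_{|G|}$. So for large $n$, the structure $E_n$ is the only element of height $n$ whose down-set is a chain. Thus $\phi$ fixes every $E_n$. It therefore preserves the numbers of vertices and of edges.

For a colour $c$ of arity $k$, let $[c]$ be the structure with $k$ vertices and one edge, of colour $c$. These are the minimal structures having an edge, so $\phi$ permutes them and preserves their arities. After composing with an element of $\Gamma_\tau$, we may assume that $\phi$ fixes all of them. It then preserves the set of colours used by a structure.

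For $c$ other than loop, let $[c,i]$ be $[c]$ with a loop at its $i$th entry. The $k$ structures $[c,i]$ are distinct. They are exactly the structures with $k$ vertices and two edges that use the colours $c$ and loop. So $\phi$ permutes them. After composing with coordinate permutations, we may assume that $\phi$ fixes these too.

Only the identity of $\Gamma_\tau$ fixes all $[c]$ and $[c,i]$, so the action is faithful. It remains to show that the normalized $\phi$ is the identity.

**Digraphs are fixed.** The map $\phi$ restricts to an automorphism of the poset of digraphs. Transposition moves $[\mathrm{arc},1]$, so by [5] this restriction is the identity.

Let $D(G)$ be the greatest digraph below $G$. Then $D(\phi G)=D(G)$. Also $\phi$ commutes with $M$. Finally, $\phi$ preserves the absence of isolated vertices, since $G$ has one exactly when some $Z<G$ has as many edges as $G$.

**Plain structures are fixed.** Let $c$ be a colour of arity $k$ other than loop and arc. For $p\ge2$, form $T_{i,p}$ from $[c]+O_p$ by adding an arc from the cycle to the $i$th entry of the $c$-edge. Let $T^*$ be $T_{i,p}$ with a loop at that entry.

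The structure $\phi(T^*)$ consists of $D(T^*)$ and one $c$-edge. It contains $[c,i]$, so the $i$th entry of that edge is the looped vertex. It has no isolated vertex, so the other entries are the $k-1$ isolated vertices of $D(T^*)$. Hence $\phi$ fixes $T^*$, and also $T_{i,p}=M(T^*)$.

Now let $G$ be a digraph on $n$ vertices together with one edge $c(v_1,\dots,v_k)$. Put
$$S=O_{n+1}+\dots+O_{n+k}.$$
Form $X$ from $G+S$ by adding an arc from $O_{n+i}$ to $v_i$ for each $i$. The digraph $D(X)$ has just one directed cycle of length $n+i$, and just one arc leaves it. The structure $\phi(X)$ consists of $D(X)$ and one $c$-edge, and it contains every $T_{i,n+i}$. That edge must be $c(v_1,\dots,v_k)$, so $\phi(X)=X$.

It follows that $\phi(G+S)\le X$. The digraph part of $\phi(G+S)$ is $D(G)+S$. Any embedding in $X$ therefore maps $S$ onto $S$ and uses none of the $k$ connecting arcs. Thus $\phi(G+S)\le G+S$, and equality holds by height.

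Consequently $\phi(G)\le G+S$. So the component of the $c$-edge in $\phi(G)$ embeds in the component of the $c$-edge in $G$. The same argument for $\phi^{-1}$ and $\phi(G)$ gives the reverse embedding, so these components are isomorphic. All other components are digraphs, and cancellation in $D(\phi G)=D(G)$ shows that they agree. Hence $\phi(G)=G$.

**All structures are fixed.** By Proposition 6, the map $E_t\mapsto H_t$ is definable with plain constants. Since $\phi$ fixes these constants and every $E_t$, it fixes every $H_t$. ∎

## 6. Proof of Theorem A

**Part 1.** The relation $\le$ is decidable, so a $\Sigma_n$ formula with constants defines a $\Sigma^0_n$ relation.

Conversely, let $R$ be $\Sigma^0_2$. Since $K$ is complete, there is a computable function $f$ with
$$R(\bar G)\iff\exists m\ f(\bar G,m)\notin K.$$
Let $Q(\bar G,Y)$ mean that $Y=Y_{f(\bar G,m)}$ for some $m$. This relation is r.e., so it is $\Sigma_2$-definable by Proposition 6. By (1),
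$$R(\bar G)\iff\exists Y\ \big(Q(\bar G,Y)\wedge\neg\eta(Y)\big).$$
As $\neg\eta$ is universal, this is a $\Sigma_2$ definition.

For $n\ge2$, every $\Sigma^0_{n+1}$ relation has the form $\exists Y\,\neg R'(\bar G,Y)$ with $R'$ in $\Sigma^0_n$; a numerical witness can be coded by $|Y|$. Induction on $n$ completes Part 1.

**Part 2.** Necessity follows from Part 1 and the invariance of definable relations under automorphisms. For sufficiency we need one more lemma.

**Lemma 9.** *The orbit of any tuple $\bar c$ under $\operatorname{Aut}(\mathcal D_\tau;\le)$ is $\Sigma_2$-definable without constants.*

*Proof.* Let $\mathcal P_N$ be the finite poset of elements of height at most $N$, where $N$ is large enough that it contains $\bar c$. Automorphisms of $\mathcal P_{N+1}$ restrict to automorphisms of $\mathcal P_N$.

Suppose that for every such $N$ some automorphism of $\mathcal P_N$ sends $\bar c$ to $\bar c'$. By König's lemma, some automorphism of the whole poset does so. Only finitely many tuples have the same heights as $\bar c$. Hence for some $N$ the orbit of $\bar c$ under $\operatorname{Aut}(\mathcal P_N)$ equals its orbit in the whole poset.

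For this $N$, existentially quantify variables $y_G$ indexed by $G\in\mathcal P_N$, and require that

- $y_G\le y_H$ exactly when $G\le H$;
- every $y_G$ has height at most $N$;
- $x_i=y_{c_i}$ for each $i$.

The second requirement is universal, since it forbids long chains below $y_G$. The first two together say that $G\mapsto y_G$ is an automorphism of $\mathcal P_N$. So this $\Sigma_2$ formula defines the orbit. ∎

Let $R$ be $\Sigma^0_n$ and invariant under the stabilizer of $\bar a$ in $\Gamma_\tau$. By Part 1, some $\Sigma_n$ formula $\psi(\bar x,\bar c)$ defines $R$. Let $\omega$ define the orbit of $(\bar a,\bar c)$ as in Lemma 9. The $\Sigma_n$ formula
$$\exists\bar y\ \big(\omega(\bar a,\bar y)\wedge\psi(\bar x,\bar y)\big)$$
defines the union of the images of $R$ under the automorphisms fixing $\bar a$. By Theorem B, this union is $R$.

**Failure for $n=1$.** We have $G\le H$ exactly when $G^\circ\le H^\circ$ and $|G|\le|H|$. So for every $N$, the map
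$$G\longmapsto\begin{cases}G,&|G|\le N,\\ G+E_1,&|G|>N\end{cases}$$
is an order embedding of $\mathcal D_\tau$ into itself.

Given an existential formula, choose $N$ so that this map fixes its constants. The map then sends solutions to solutions. Hence no existential formula defines the set of structures with an even number of vertices, although this set is decidable and $\Gamma_\tau$-invariant. ∎

## 7. A consequence, and the limits of the theorem

**Corollary E.** *For $n\ge2$, the $\Sigma_n$-theory of $(\mathcal D_\tau;\le)$ without constants is $\Sigma^0_n$-complete. Its $\Sigma_1$-theory is decidable.*

*Proof.* The upper bound holds because $\le$ is decidable. Let $J$ be a $\Sigma^0_n$-complete set of positive integers. By Theorem A, the set $\{E_m:m\in J\}$ has a constant-free $\Sigma_n$ definition. The element $E_1$ and the successor relation on edgeless structures have constant-free $\Sigma_2$ definitions. Iterating these gives a $\Sigma_2$ definition of $E_m$, computably in $m$. This reduces $J$ to the $\Sigma_n$-theory.

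Every finite poset embeds in $\mathcal D_\tau$: choose distinct integers $p_y\ge2$, and send $x$ to $\sum_{y\le x}O_{p_y}$. So an existential sentence with $k$ variables holds in $\mathcal D_\tau$ exactly when it holds in some poset with at most $k$ elements. ∎

The hypothesis $r\ge2$ is necessary. For a purely unary signature, a structure is a vector of multiplicities of vertex types. Embeddability is then definable in Presburger arithmetic, so every definable relation is decidable.

An exact description of the existentially definable relations remains open. By Theorems A and C, with constants they form a proper subclass of the r.e. relations that contains a complete one.

## References

1. P. Baumann, M. Ganardi, R. S. Thinniyam, G. Zetzsche, *Existential definability over the subword ordering*, Log. Methods Comput. Sci. 19(4:35) (2023). arXiv:2210.15642.
2. Yu. Gurevich, I. Koryakov, *Remarks on Berger's paper on the domino problem*, Siberian Math. J. 13 (1972), 319–321.
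3. S. Halfon, Ph. Schnoebelen, G. Zetzsche, *Decidability, complexity, and expressiveness of first-order logic over the subword ordering*, Proc. LICS 2017.
4. J. Ježek, R. McKenzie, *Definability in substructure orderings, II: finite ordered sets*, Order 27 (2010), 115–145.
5. Á. Kunos, *Definability in the embeddability ordering of finite directed graphs*, Order 32 (2015), 117–133.
6. Á. Kunos, *Definability in the embeddability ordering of finite directed graphs, II*, Order 36 (2019), 291–311. arXiv:1806.07871.
7. Á. Kunos, *Definability in the substructure ordering of finite directed graphs*, Order 38 (2021), 401–420. arXiv:1806.09209.
8. Yu. Matiyasevich, *Hilbert's Tenth Problem*, MIT Press, 1993.
9. R. S. Thinniyam, *Defining recursive predicates in graph orders*, Log. Methods Comput. Sci. 14(3:21) (2018). arXiv:1709.03060.
10. A. Wires, *Definability in the substructure ordering of simple graphs*, Ann. Comb. 20 (2016), 139–176.
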